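\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
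\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pt}{pt}

\begin{document}

\title{Rationality of moduli spaces of elliptic difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The problem addressed in this paper is to decide when a moduli space of
linear difference equations with prescribed singularities has a rational
parametrization. The question comes from integrable systems. To write an
isomonodromy problem as a Lax pair whose coefficients are rational functions
of free variables, one needs both a universal equation over the moduli space
and birational coordinates on that space.

In his monograph \cite{R}, Rains identifies such equations with
$1$-dimensional sheaves on a noncommutative rational surface $X$. The surface
comes with an anticanonical curve $Q$ and a parameter $q\in\Pic^0(Q)$, the step
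of the equation. Prescribing the singularities amounts to asking that the
sheaf be disjoint from $Q$ and have a given first Chern class $D$. Write
$D=rD_0$ with $D_0$ primitive. The only other discrete invariant is the Euler
characteristic $\chi$, which matters only modulo $r$ and up to sign. The
moduli theorem of \cite[\S18.3]{R} gives a projective moduli space for these
invariants, with a universal family on its stable locus whenever
\[
\gcd(r,\chi)=1 .
\]
Rationality is obtained in \cite{R} under the much stronger condition
\[
\chi\equiv\pm1\pmod r
\]
(see \cite[Thm.~7.1]{R} for commutative surfaces and \cite[\S17.4]{R} for
noncommutative ones), and for the coprime moduli spaces of dimension $2$
\cite[\S18.4]{R}. The two conditions differ for $r=5$ and for every $r\ge7$.
On a commutative surface the remaining spaces are shown there to be
unirational. That argument multiplies line bundles on the spectral curve, and
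so has no counterpart for actual difference equations.

We show that the weaker condition suffices. The precise result, Theorem
\ref{thm:main} below, is the following.
\begin{quote}\em
In characteristic $0$, suppose that $Q$ is integral and $q$ has infinite
order. If $\gcd(r,\chi)=1$, then the moduli space of irreducible sheaves
disjoint from $Q$ with invariants $(D,\chi)$ is either empty or a rational
variety.
\end{quote}
The points that are blown up to form $X$ are arbitrary. The result thus
applies to symmetric elliptic difference equations with non-torsion step, the
top level of the hierarchy, and to their nodal and cuspidal degenerations. We
prove nothing for reducible $Q$ or torsion $q$; see Section \ref{sec:open}.

The model for this statement is the theorem of King and Schofield \cite{KS}
that moduli spaces of bundles with fixed determinant on a curve are rational
when rank and degree are coprime. Schofield proved analogues for
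representations of quivers \cite{S1} and for bundles on $\P^2$ \cite{S2}. For
$1$-dimensional sheaves on certain commutative rational surfaces, Yuan
\cite{Yu} proved stable rationality. The reductions of King and Schofield
exploit the vanishing of $\Ext^2$, which lets extension classes be chosen
freely. Our moduli spaces are symplectic, and $\Ext^2(M,M)$ never vanishes.

We get around this by cutting $M$ into two unobstructed halves. Relative to a
semiorthogonal decomposition of the derived category, $M$ is the cone of a map
$A\to B$. It is disjoint from $Q$ precisely when the map restricts to an
isomorphism $A|_Q\cong B|_Q$, so the moduli space is birationally a fiber
product over the stack of bundles on $Q$. Two difficulties remain. The cut
must be placed so that both halves are generically simple, and a fiber product
of rational varieties need not be rational.

Section \ref{sec:surf} collects what we use from \cite{R}, and Section
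\ref{sec:conn} proves connectedness of the moduli space in the form we need.
In Section \ref{sec:ext} we adapt the methods of Schofield \cite{S1} and of
Derksen and Weyman \cite{DW} to iterated extensions of exceptional objects.
Both of our halves will be parabolic bundles on $\P^1$ in disguise, and
Section \ref{sec:par} gives numerical criteria for them to be simple. In
Section \ref{sec:cut} we show that a single exceptional collection provides a
good cut for every $D$ and every coprime $\chi$. Section \ref{sec:ell} deals
with the fiber product. There, a derived equivalence of an auxiliary surface
turns $B$ into a $1$-dimensional sheaf whose first Chern class is
\emph{primitive}, which puts us back in the situation $\chi=1$. This proves
the theorem for very general singularities, and Section \ref{sec:rat} uses
isomonodromy transformations to remove that restriction.

\section{Noncommutative rational surfaces}\label{sec:surf}

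We work over an algebraically closed field $k$ of characteristic $0$.
Rationality is unaffected by extensions of algebraically closed fields, so we
may take $k$ uncountable. By a \emph{surface} we mean a noncommutative
rational surface in the sense of \cite{R} whose anticanonical curve $Q$ is
integral, and $D^b(X)$ is its bounded derived category of coherent sheaves. In
semiorthogonal decompositions and exceptional sequences, $R\Hom$ vanishes from
right to left. An object is \emph{simple} if its endomorphisms are scalars.
Two stacks are \emph{birational} if they have isomorphic dense open substacks.

We first recall some foundations from \cite[Chs.~11, 12, 14, 15]{R}. The
category of coherent sheaves is Noetherian, and the Serre functor is
$\theta[2]$ with $\theta$ exact. There is a functorial triangle
$\theta F\to F\to F|_Q\to$, where $F|_Q$ always denotes the \emph{derived}
restriction, a perfect complex on $Q$. We thus have a triangle
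\begin{equation}\label{eq:tri}
R\Hom(F,\theta G)\to R\Hom(F,G)\to R\Hom_Q(F|_Q,G|_Q)\to,
\end{equation}
and Serre duality gives
\begin{equation}\label{eq:glue}
R\Hom(G,F)=0\quad\Longrightarrow\quad R\Hom(F,G)\cong R\Hom_Q(F|_Q,G|_Q).
\end{equation}

A class in $K_0(X)$ is determined by its invariants $(\rank,c_1,\chi)$, and a
nonzero sheaf has nonzero class. The restriction to $Q$ has the same rank and
has degree $c_1\cdot Q$. The restriction of $[\pt]=(0,0,1)$ has determinant
$q$. For each $L\in\NS(X)$ there is a torsion-free line bundle $\sO(L)$.
Twisting by it is an equivalence with the category of sheaves on another
surface, which has the same $Q$, $q$ and effective classes, and it takes
$(0,D,\chi)$ to $(0,D,\chi+L\cdot D)$. There is also a duality, which inverts
$q$ and takes pure sheaves of class $(0,D,\chi)$ to pure sheaves of class
$(0,D,-\chi)$.

If $\pi:\tilde X\to X$ blows up a smooth point of $Q$, then
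\[
D^b(\tilde X)=\langle\sO_e(-1),L\pi^*D^b(X)\rangle
=\langle L\pi^*D^b(X),\sO_e\rangle ,
\]
where $\sO_e(-1)=\sO(e)/\sO$ and $\sO_e=\sO/\sO(-e)$. The restriction
$\sO_e(-1)|_Q$ is the structure sheaf of a smooth point, which may be
prescribed freely. Pullback commutes with restriction to $Q$, and the derived
pullback of a sheaf without $0$-dimensional subsheaves is a sheaf.

An object $F$ is \emph{disjoint from $Q$} if $F|_Q=0$. A $1$-dimensional sheaf
is \emph{irreducible} if all its nonzero subsheaves have the same first Chern
class. We write $\Irr_X(v)$ for the moduli space of irreducible sheaves of
class $v$ disjoint from $Q$. Note that $v=(0,rD_0,\chi)$ is primitive precisely
when $\gcd(r,\chi)=1$. We use four deeper results of \cite{R}.

\begin{itemize}
\item[(R1)] \cite[\S\S18.2, 18.3]{R} Let $v=(0,D,\chi)$ be primitive with
$D\ne0$, and fix an ample class for which no sheaf of class $v$ is strictly
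semistable. The stable sheaves of class $v$ have a projective moduli space
with a universal family. The open subscheme $\cM^\circ(v)$ of sheaves disjoint
from $Q$ is smooth of dimension $D^2+2$.
\item[(R2)] \cite[\S17.3]{R} The torsion-free sheaves in a given class of rank
$1$, if there are any, are parametrized by a smooth projective variety, the
\emph{Hilbert scheme}. It is birational to a symmetric power of
$\P^1\times\P^1$, and so is rational \cite{Ma}.
\item[(R3)] \cite[\S17.4]{R} If $q$ has infinite order, the generic sheaf $M$
in any component of $\Irr_X(v)$ has $H^0(M)=0$ or $H^1(M)=0$.
\item[(R4)] \cite[\S12.3]{R} Suppose $Q^2=0$. For each element of $\SL_2(\Z)$
there are a surface $X'$ with the same curve $Q$, an equivalence
$\Phi:D^b(X)\to D^b(X')$, and an autoequivalence $\phi$ of $D^b(Q)$ acting by
that element on rank and degree, such that $\Phi(F)|_Q\cong\phi(F|_Q)$.
Moreover, $\Phi$ preserves the span of $(0,Q,0)$ and $[\pt]$.
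\end{itemize}

Let $\Lambda(X)\subset K_0(X)$ be the group of classes whose restriction to
$Q$ has rank $0$ and trivial determinant. It contains the class of every
object disjoint from $Q$. When this group is small, it is easy to recognize
that a complex is a sheaf.

\begin{lem}\label{lem:disj}
A sheaf $F$ for which $\theta F\to F$ is surjective is disjoint from $Q$. In
particular, quotients and subsheaves of a sheaf disjoint from $Q$ are disjoint
from $Q$. If $F\in D^b(X)$ and $F|_Q$ is a sheaf, then the cohomology sheaves
$h^i(F)$ with $i\ne0$ are disjoint from $Q$, and $\theta h^0(F)\to h^0(F)$ is
injective.
\end{lem}

\begin{proof}
In the first situation we obtain surjections
$F\to\theta^{-1}F\to\theta^{-2}F\to\cdots$. The kernels of the composites form
an ascending chain in $F$, so one of the maps is injective, and hence so is
$\theta F\to F$. Surjectivity passes to quotients, and the claim for
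subsheaves follows. The last statement comes from the long exact cohomology
sequence of $\theta F\to F\to F|_Q\to$.
\end{proof}

\begin{cor}\label{cor:sheaf}
Suppose $\Lambda(X)=0$. If $F|_Q$ is a sheaf, then $F$ is a sheaf, and so is
its derived pullback to any iterated blowup of $X$.
\end{cor}

\begin{proof}
No nonzero sheaf is disjoint from $Q$, so $F$ is a sheaf and $\theta F\to F$
is injective. If $T\subset F$ is $0$-dimensional, then $\theta T\to T$ is an
injection between sheaves of the same class. It is therefore an isomorphism,
and $T=0$.
\end{proof}

\begin{cor}\label{cor:cone}
Suppose $\Lambda(X)=\Z v$, and let $A\to B$ be a map of sheaves whose cone has
class $v$ and is disjoint from $Q$. Suppose some nef class has positive degree
on $c_1(v)$ and degree $0$ on every rank $0$ subsheaf of $A$. Then the map is
injective, with irreducible cokernel.
\end{cor}

\begin{proof}
A nonzero sheaf disjoint from $Q$ has class $jv$, and the nef class shows that
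$j>0$. The kernel is disjoint from $Q$ and has degree $0$, so it vanishes. A
proper nonzero subsheaf of the cokernel would express $v$ as a sum of two
positive multiples of itself.
\end{proof}

\begin{cor}\label{cor:open}
If $q$ has infinite order, then in the situation of {\rm(R1)}, $\Irr_X(v)$ is
open in $\cM^\circ(v)$.
\end{cor}

\begin{proof}
Irreducible sheaves are stable. Since $\Lambda(X)\cap\Z[\pt]=0$, a class in
$\Lambda(X)$ is determined by its $c_1$. Thus a sheaf disjoint from $Q$ is
irreducible precisely when it has no proper nonzero quotient. There are
finitely many $D_1$ with $D_1$ and $D-D_1$ effective \cite[\S16.1]{R}, so such
quotients lie in finitely many classes. The reducible locus is therefore the
image of finitely many relative Quot schemes, and these are projective
\cite[\S17.2]{R}.
\end{proof}

\section{Connectedness}\label{sec:conn}

Our construction produces a rational open subset of the moduli space, so we
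need to know that there is only one component. This is treated in
\cite[\S18.6]{R}, by an argument that uses $\theta M\cong M$ for the sheaves
$M$ on the boundary of $\cM^\circ(v)$. We give a variant that needs no
information about the boundary. It is the argument of Mukai as extended by
Kaledin, Lehn and Sorger \cite[\S4]{KLS}.

\begin{prop}\label{prop:conn}
In the situation of {\rm(R1)}, $\cM^\circ(v)$ has at most one component.
\end{prop}

\begin{proof}
Suppose $F$ and $F'$ lie on different components. Let $Z$ be the closure of
the component of $F$ in the projective moduli space, and $\mathcal U$ the
universal family on $Z$. Then $F'\notin Z$, and $m=\dim Z=D^2+2$ is even since
$D\cdot Q=0$. As $\theta F'\cong F'$, stability gives
$\Hom(F',M)=\Ext^2(F',M)=0$ for every $M\in Z$. This is absurd if $m=0$, for
then $\chi(F',M)=2$. Otherwise, $W'=R\Hom(F',\mathcal U)[1]$ is a vector
bundle on $Z$ of rank $m-2$.

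The complex $R\Hom(F,\mathcal U)$ has class $-[W']$, because $[F]=[F']$ in
$K_0(X)$. Represent it by vector bundles $K^0\to K^1\to K^2$. Away from the
point $F$, the first map is injective on fibers and the second is surjective.
Near the smooth point $F$, the complex is the sum of a split exact complex and
a complex $\sO_Z\to\sO_Z^m\to\sO_Z$. The linear parts of these two maps are
the Kodaira--Spencer map and the Serre pairing on $\Ext^1(F,F)$, so the
entries of each map generate the maximal ideal.

Blow up $F$, with exceptional divisor $\Delta$. The saturation $\tilde K^0$ of
$K^0$ in $K^1$ is now a subbundle, with $\tilde K^0/K^0\cong\sO_\Delta(\Delta)$.
The image $\tilde K^2$ of $K^1$ is locally free, with
$K^2/\tilde K^2\cong\sO_\Delta$. The cohomology $W$ of
$\tilde K^0\to K^1\to\tilde K^2$ is thus a vector bundle of rank $m-2$, and
\[
[W]=[W']+2[\sO]-[\sO(\Delta)]-[\sO(-\Delta)] .
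\]
Since $W'$ is trivial on $\Delta$, we find $c_m(W)=c_m(W')+\Delta^m$. Both
Chern classes vanish for reasons of rank, while $\Delta^m$ has degree $\pm1$,
a contradiction.
\end{proof}

\section{Iterated extensions}\label{sec:ext}

We need a few facts about sheaves on $Q$; see \cite{At} for smooth curves and
\cite{BK} in general. Autoequivalences of $D^b(Q)$ act on rank and degree
through all of $\SL_2(\Z)$, and preserve stability and semistability up to
shift. Let $\cC$ be the stack of sheaves on $Q$ that are locally free at the
singular point, if any, and have a given rank and a given determinant in
$\Pic(Q)$. It is smooth and irreducible, and its tangent space at $U$ is the
hyperplane of traceless classes in $\Ext^1(U,U)$. Let $\gamma$ be the greatest
common divisor of the rank and the degree. A suitable autoequivalence takes
the general member of $\cC$ to $\sO_Z$, where $Z$ is a general divisor in a
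complete linear system of degree $\gamma$. The general member is thus a sum of
$\gamma$ stable sheaves of the same slope. If $\gamma>1$, these summands avoid
any given finite set of stable sheaves.

Call an exceptional sequence $(E_1,\dots,E_s)$ in $D^b(X)$ \emph{positive} if
\begin{itemize}
\item[(a)] the span of the $[E_i]$ meets $\Lambda(X)$ trivially, and
\item[(b)] for some autoequivalence $\psi$ of $D^b(Q)$, each $\psi(E_i|_Q)$ is
a line bundle or the structure sheaf of a smooth point.
\end{itemize}
Fix such a sequence, and let $\cE$ be the category of iterated extensions of
the $E_i$. For $F\in\cE$, write $\bar F$ for the sheaf $\psi(F|_Q)$, and define
the \emph{slope} of $F$ to be that of $\bar F$.

By \eqref{eq:glue}, $\Ext^j$ vanishes on $\cE$ for $j\ne0,1$. An object of the
triangulated category generated by the $E_i$ lies in $\cE$ precisely when its
semiorthogonal components are sums of unshifted copies of the $E_i$. Thus
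$\cE$ is closed under summands, and its objects of a given class $x$ form an
open substack $\cE(x)$ of the stack of objects of $D^b(X)$. This substack is
smooth and irreducible, since it is built from a product of stacks $B\GL_j$ by
successively choosing extension classes.

\begin{lem}\label{lem:general}
The map $F\mapsto\bar F$ from $\cE(x)$ to the appropriate stack $\cC$ is
smooth at every simple object.
\end{lem}

\begin{proof}
The determinant of $\bar F$ depends only on $x$, so $\Ext^1(F,F)$ maps into
the traceless hyperplane of $\Ext^1(\bar F,\bar F)$. By \eqref{eq:tri}, the
cokernel of $\Ext^1(F,F)\to\Ext^1(\bar F,\bar F)$ embeds in
$\Ext^2(F,\theta F)\cong k$. The image is therefore the whole hyperplane.
\end{proof}

Let $\cN(h,p)=[\Mat_h^p/\GL_h]$ be the stack of $p$-tuples of $h\times h$
matrices up to simultaneous conjugation. The main theorem of Schofield
\cite{S1} says the following. Suppose the general representation of dimension
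vector $\alpha$ of a finite quiver (loops allowed) is simple. Then the stack
of such representations is birational to some $\cN(h,p)$ with
$h=\gcd(\alpha)$, compatibly with scalar automorphisms. We also use a mild
extension of one of his lemmas on equivariant bundles.

\begin{lem}\label{lem:bundles}
Consider two vector bundles on a dense open substack of a product of stacks
$\cN(h,p)$. If their geometric generic fibers are isomorphic as
representations of the stabilizer, then the bundles are isomorphic on a dense
open substack.
\end{lem}

\begin{proof}
A dense open substack is a gerbe over a variety. Over the generic point, the
maps between the two bundles form a vector space over the function field, and
its formation commutes with field extension. The isomorphisms form a Zariski
open subset. This subset is nonempty by hypothesis, so it has a rational
point.
\end{proof}

The next proof combines the algorithm of Derksen and Weyman \cite{DW} with
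Schofield's reduction to quivers with two vertices. Our category need not be
the category of representations of a quiver, and slopes on $Q$ are what drive
the algorithm here.

\begin{prop}\label{prop:sort}
The general object of $\cE(x)$ is a direct sum of simple objects $F_j$ with
$\Ext^1(F_i,F_j)=0$ for $i\ne j$. If it is itself simple, then $\cE(x)$ is
birational to some $\cN(h,p)$ with $h$ dividing $x$, compatibly with scalar
automorphisms.
\end{prop}

\begin{proof}
Call a class $h\beta$ a \emph{block of size $h$} if we are given a birational
equivalence of $\cE(h\beta)$ with some $\cN(h,p)$, of one of the following
kinds.
\begin{itemize}
\item[$p=0$:] The general object is $E\otimes k^h$, with $E$ exceptional of
class $\beta$.
\item[$p=1$:] The general object is a sum of $h$ mutually orthogonal simple
objects of class $\beta$, whose scalars correspond to the scalars on the
eigenlines of the matrix.
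\item[$p\ge2$:] The general object is simple, and the equivalence respects
scalars.
\end{itemize}
By Lemma \ref{lem:general}, $\bar F$ is semistable for the general object $F$
of a block.

We consider expressions $x=x_1+\dots+x_t$ in which each $x_i$ is a block whose
general object $F_i$ lies in a thick subcategory $\cT_i$, with
$R\Hom(\cT_j,\cT_i)=0$ for $j>i$. The expansion of $x$ in the $[E_i]$ is one
such expression. For any of them, the iterated extensions of the $F_i$, with
$F_t$ as subobject, form an open substack of $\cE(x)$. Indeed,
semiorthogonality makes the filtration unique and makes it deform with the
object. This substack is dense, since $\cE(x)$ is irreducible.

Choose an expression for which the sum of the sizes is minimal. We claim that
its slopes are weakly increasing. Suppose instead that two adjacent blocks
$h\beta$, $h'\beta'$ have general objects $F$, $F'$, with $F$ of larger slope.
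By \eqref{eq:glue}, $R\Hom(F,F')$ is concentrated in degree $1$, and has
dimension $\ell hh'$ with $\ell=-\chi(\beta,\beta')>0$. We show that
$h\beta+h'\beta'$ can be rewritten using blocks of smaller total size.

If $p=p'=0$, the extensions are the representations of dimension $(h,h')$ of
the Kronecker quiver with $\ell$ arrows. There are three possibilities for the
general representation (see \cite[\S4]{S1}). It may be a sum of copies of the
two members of an exceptional pair, and it then has fewer than $h+h'$ summands
because the extension is nonsplit. If $\ell=2$ and $h=h'$, it gives a block of
size $h$ with $p=1$. Otherwise it is simple, and Schofield's theorem gives a
block of size $\gcd(h,h')$.

Next suppose $p\ge1$ and $p'=0$, so that $F'=E^{h'}$; the opposite case is
symmetric. If $h'\ge\ell h$, the general extension is
$E^{h'-\ell h}\oplus\tilde F$, where $\tilde F$ is the universal extension of
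$F$ by $E$. This is the mutation of $F$ through $E$. Mutation is an
equivalence $E^\perp\to{}^\perp E$, so $\tilde F$ is the general object of a
block of size $h$, now placed to the right of $E$. The total size has dropped
by $\ell h$. If $h'<\ell h$, an extension is given by a general proper nonzero
subspace of $\Ext^1(F,E)$. The algebra $\End(F)$ is a product of copies of
$k$, acting faithfully on this space, and only its scalars preserve such a
subspace. The general extension is therefore simple. The same conclusion holds
if $p,p'\ge1$, since a general extension class then connects every summand of
$F$ to every summand of $F'$.

In these last two cases, $\cE(h\beta+h'\beta')$ is birational to the total
space of the bundle $\Ext^1(F,F')$ over $\cN(h,p)\times\cN(h',p')$. Counting
dimensions on simple summands shows that its fiber is isomorphic to
$\Hom(k^h,k^{h'})^\ell$ as a module over $\End(F)$ and $\End(F')$. By Lemma
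\ref{lem:bundles}, the total space is birational to the stack of
representations of dimension $(h,h')$ of a quiver with two vertices, carrying
$p$ and $p'$ loops and joined by $\ell$ arrows. Schofield's theorem now gives
a block of size $\gcd(h,h')$. In every case the new blocks lie in the
subcategory generated by the two old subcategories, so we have contradicted
minimality.

It remains to read off the result. Let $i<j$. If $F_i$ has smaller slope than
$F_j$, then $\Ext^1(F_i,F_j)=0$ by \eqref{eq:glue}. If the slopes are equal,
the same holds unless $\bar F_i$ and $\bar F_j$ have a common stable summand.
By Lemma \ref{lem:general}, this forces $\gamma=1$ for the simple summands of
both $F_i$ and $F_j$. The classes of those summands then differ by an element
of $\Lambda(X)$, and so are equal by (a). But then a general object of that
class lies in both $\cT_i$ and $\cT_j$, which is impossible. The general
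object of $\cE(x)$ is thus $\bigoplus_iF_i$, and if it is simple, $x$ is a
single block.
\end{proof}

\begin{cor}\label{cor:framed}
Suppose the general object of $\cE(x)$ is simple. Let $\mathcal V$ be a
nonzero vector bundle on a dense open substack, on which scalars act with
weight $1$, and whose rank is divisible by every integer dividing $x$. Then
the total space of $\mathcal V$ is birational to an affine space.
\end{cor}

\begin{proof}
By Proposition \ref{prop:sort} and Lemma \ref{lem:bundles}, the total space is
birational to the quotient of $\Mat_h^p\times(k^h)^j$ by $\GL_h$, for some
$j\ge1$. The claim is clear if $h=1$. Otherwise $p\ge2$. Let $T$ be the first
matrix and $w$ the first vector. A general orbit meets in exactly one point
the affine subspace on which $w,Tw,\dots,T^{h-1}w$ is the standard basis, and
that point has trivial stabilizer.
\end{proof}

\section{Parabolic objects}\label{sec:par}

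Call a positive sequence $(S_1,\dots,S_s,L,L')$ \emph{parabolic} if the
$\bar S_i$ are structure sheaves of points, and $\bar L$, $\bar L'$ are line
bundles with $\deg\bar L'=\deg\bar L+2$. The points are distinct by (a), so
the $S_i$ are mutually orthogonal. By \eqref{eq:glue} we have
$\langle L,L'\rangle\cong D^b(\P^1)$. We write $L(j)$ for the object
corresponding to $\sO_{\P^1}(j)$, so that $L(0)=L$ and $L(1)=L'$. Line bundles
of degree $2$ on $Q$ are globally generated, so the triangles
$L(j-1)\to L(j)^2\to L(j+1)\to$ show that each $\overline{L(j)}$ is a line
bundle. Thus $(S_1,\dots,S_s,L(j),L(j+1))$ is again parabolic.

For $R>0$, $\delta\in\Z$ and $0\le z_i\le R$, consider the class
\[
x=(R,\delta;z):=R[L]+\delta([L']-[L])+\sum_iz_i[S_i] .
\]
We form $\cE(x)$ using the pair $L(j),L(j+1)$ with $j=\lfloor\delta/R\rfloor$.
Its objects are the extensions of $\bigoplus_iS_i^{z_i}$ by the balanced
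bundle $V$ of rank $R$ and degree $\delta$ on $\P^1$. For the general object,
the extension maps $k^{z_i}\to\Ext^1(S_i,V)\cong k^R$ are injective, so it is
a bundle on $\P^1$ with a subspace in each of $s$ fibers. Injectivity passes
to summands, and so the class of any nonzero summand again satisfies $R>0$ and
$0\le z_i\le R$.

The Euler form is
\begin{equation}\label{eq:euler}
\chi(x,x')=RR'+R\delta'-R'\delta+\sum_iz_iz'_i-R'\sum_iz_i .
\end{equation}
Its symmetrization $(x,x')=\chi(x,x')+\chi(x',x)$ does not involve $\delta$ or
$\delta'$. We also note the following consequence of \eqref{eq:euler}: if
$(R,z)$ and $(R',z')$ are proportional and $\chi(x,x')=\chi(x',x)$, then $x$
and $x'$ are proportional.

Our first criterion is a version of Kac's result on the fundamental region
\cite{Kac}.

\begin{lem}\label{lem:fund}
Suppose $\sum_i\min(z_i,R-z_i)\ge2R$. If the general object of $\cE(x)$ is not
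simple, then equality holds, every $z_i$ lies in $\{0,R/2,R\}$, and $x$ is
imprimitive.
\end{lem}

\begin{proof}
Proposition \ref{prop:sort} gives $x=x'+x''$, where $x'$ and $x''$ are classes
of nonzero summands with $\chi(x',x''),\chi(x'',x')\ge0$. Put $t_i=z_i/R$, and
define $t'_i$, $t''_i$ likewise. Then
\[
\frac{(x',x'')}{R'R''}=2-\sum_i(t'_i+t''_i-2t'_it''_i).
\]
We claim that the $i$th term of the sum is at least $\min(t_i,1-t_i)$. The
claim is invariant under $t\mapsto1-t$ and under exchanging the two summands,
so we may assume $t'\le t\le t''$ and $t\le1/2$. Then
\[
t'+t''(1-2t')\ge t+t'(1-2t)\ge t .
\]
Since $t$ is a strict convex combination of $t'$ and $t''$, equality forces
$t'=t''=t\in\{0,1/2\}$.

It follows that $(x',x'')\le0$. Both Euler characteristics must therefore
vanish, and equality holds throughout. In particular $x'$ and $x''$ are
proportional, so $x$ is imprimitive.
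\end{proof}

With five points we can go beyond the fundamental region. Put $u_i=2z_i-R$.
For $s=5$, \eqref{eq:euler} gives
\begin{equation}\label{eq:lorentz}
2(x,x')=\sum_iu_iu'_i-RR' .
\end{equation}

\begin{lem}\label{lem:five}
Let $s=5$ and let $x$ be primitive. Suppose that
\[
(R;u)=\kappa\,(3;-1,-1,-1,-1,-1)+(R^0;u^0)
\]
with $\kappa\ge0$ and $\sum_i|u^0_i|\le R^0$. If the general object of
$\cE(x)$ is not simple, then for some $j\le\lceil\delta/R\rceil$ both
$\chi(L(j),x)$ and $\chi(x,L(j))$ are positive.
\end{lem}

\begin{proof}
Decompose the general object as in Proposition \ref{prop:sort}, and suppose
first that no summand is exceptional. The class $x'$ of each summand then has
$\chi(x',x')\le0$, that is, $\sum_i(u'_i)^2\le(R')^2$. For two summands,
\eqref{eq:lorentz} and the Cauchy--Schwarz inequality give $(x',x'')\le0$,
with equality only if $(R';u')$ and $(R'';u'')$ are proportional. Both Euler
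characteristics are nonnegative, so they vanish. All the summands thus have
proportional classes, contradicting primitivity.

Hence there is an exceptional summand, of class $x'$ say. It satisfies
$\chi(x',x)>0$ and $\chi(x,x')>0$. Since $|u'_i|\le R'$, the contribution of
$(R^0;u^0)$ to $(x',x)$ is at most $0$, and so $-\sum_iu'_i>3R'$. The two
sides have the same parity, and $\sum_i(u'_i)^2=(R')^2+4$, so
\[
(3R'+2)^2\le\Bigl(\sum_iu'_i\Bigr)^2\le5\bigl((R')^2+4\bigr).
\]
This forces $R'=1$ and $u'_i=-1$ for all $i$. The summand is therefore one of
the objects $L(j)$ occurring in $V$.
\end{proof}

\section{Cutting a sheaf in two}\label{sec:cut}

Now let $X$ be an iterated blowup of a noncommutative plane, with line class
$H$ and exceptional classes $e_1,\dots,e_l$. Let $D=NH-\sum_im_ie_i$ be a
nonzero class that is orthogonal to $Q$ and lies in the fundamental chamber:
\begin{equation}\label{eq:chamber}
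\sum_im_i=3N,\qquad N\ge m_1+m_2+m_3,\qquad m_1\ge m_2\ge\dots\ge m_l\ge0 .
\end{equation}
Since $\sum_{i>3}m_i\ge2N\ge6m_3$, at least nine of the $m_i$ are positive.
The divisibility of $D$ is $r=\gcd(N,m_1,\dots,m_l)$. We put
\begin{gather*}
\mu=m_5,\qquad \kappa=N-m_1-m_2-m_3,\qquad g=\gcd(N,m_1,\dots,m_5),\\
d=\sum_{i>5}m_i,\qquad d'=d-4\mu .
\end{gather*}
Then
\begin{equation}\label{eq:dprime}
d'=3\kappa+2\sum_{i\le3}(m_i-m_4)+5(m_4-m_5)\ge0 .
\end{equation}

Let $X_{[5]}$ be the surface obtained after the first five blowups. Starting
from the full exceptional collection
$(\sO(-2H),\sO(-H),\sO,\sO_{e_1},\dots,\sO_{e_5})$, mutation through $\sO$
replaces each $\sO_{e_i}$ by $\sO(-e_i)$. Do this on the twist of $X_{[5]}$ by
$-H$, twist back, and use the Serre functor to move the first object to the
end. With $f_i=H-e_i$ and $C=2H-e_1-\dots-e_5$, pulling back to $X$ gives the
full exceptional collection
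\begin{equation}\label{eq:coll}
\sO_{e_l}(-1),\dots,\sO_{e_6}(-1),\ \sO,\ \sO(f_1),\dots,\sO(f_5),\ \sO(H),\ \sO(C).
\end{equation}
We will use the two overlapping subsequences
\begin{align}
&\bigl(\sO_{e_l}(-1),\dots,\sO_{e_6}(-1),\ \sO,\ \sO(f_1)\bigr),\label{eq:seqA}\\
&\bigl(\sO(f_1)[1],\dots,\sO(f_5)[1],\ \sO(H),\ \sO(C)[1]\bigr).\label{eq:seqB}
\end{align}

Suppose $\Lambda(X)=\Z v$ with $c_1(v)=D$. Then both sequences are parabolic.
Condition (a) holds for the first because $D\cdot f_1>0$, and for the second
because $D\cdot e_6>0$; the latter also gives $\Lambda(X_{[5]})=0$. For
\eqref{eq:seqA} we take $\psi$ to be the identity. The bundles $\sO(f_i)$,
$\sO(H)$, $\sO(C)$ have degrees $2$, $3$, $1$ on $Q$, so for \eqref{eq:seqB}
we take $\psi$ to be a twist of degree $-2$ followed by the Fourier--Mukai
transform. This takes each $\sO(f_i)[1]$ to a point, and takes $\sO(H)$ and
$\sO(C)[1]$ to line bundles of degrees $-1$ and $1$.

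\begin{rem}
The second sequence reflects the known description of the orthogonal of $\sO$
on a quartic del Pezzo surface in terms of its pencil of quadrics \cite{Ku}.
The five marked points are the five singular quadrics.
\end{rem}

For an integer $n$, put $\rho=d-2n$ and define
\begin{equation}\label{eq:ab}
a=\bigl(n,\,0;\ (m_i)_{i>5}\bigr),\qquad
b=\bigl(\rho,\,n-N;\ (N-n-m_i)_{i\le5}\bigr),
\end{equation}
relative to \eqref{eq:seqA} and \eqref{eq:seqB} respectively. Expanding the
definitions, $a$ has invariants $(n,\sum_{i>5}m_ie_i,n)$ and $b$ has
invariants $(n,NH-\sum_{i\le5}m_ie_i,d)$. Thus
\[
b-a=(0,D,d-n).
\]
Twisting and duality let us change $d-n$ by sign and by multiples of $r$. The
next proposition says that this is enough freedom to make both halves simple.

\begin{prop}\label{prop:window}
Suppose $d'>0$ and $\gcd(r,\chi)=1$. Then there is an integer $n$ such that
\begin{itemize}
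\item[{\rm(i)}] $d-n\equiv\pm\chi\pmod r$ and $\gcd(n,g)=1$;
\item[{\rm(ii)}] $\mu<n\le2\mu$ and $\sum_{i>5}\min(m_i,n-m_i)\ge2n$;
\item[{\rm(iii)}] there is no integer $t\ge0$ for which $d-n-N+t\rho$ and
$2n-N-t\rho$ are both positive.
\end{itemize}
\end{prop}

\begin{proof}
Write $n=2\mu-y$. We will find an interval $[jg/2,(j+1)g/2]$, with $j\ge0$ an
integer, such that (ii) and (iii) hold for every real $y$ in it. This
suffices. Indeed, $r$ divides $g$, so $\chi$ lifts to a unit $\chi'$ modulo
$g$. The interval contains an integer $y\equiv\pm\chi'\pmod g$, and (i)
follows because $g$ divides both $\mu$ and $d$.

We first show that (ii) follows from
\begin{equation}\label{eq:star}
0\le2y\le\mu,\qquad2y\le d',\qquad3y\le\max(d',2\mu-d').
\end{equation}
The first of these gives $\mu<n\le2\mu$. Suppose exactly $\nu$ indices $i>5$
have $2m_i>n$. We must show that the sum of $2m_i-n$ over these indices is at
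most $d-2n=d'+2y$. This sum is at most $\nu y$, and also at most $2d-\nu n$.
It is thus enough to have
\[
(\nu-2)y\le\max\bigl(d',\,2(\nu-4)\mu-d'\bigr).
\]
For $\nu\le4$ this follows from the second inequality in \eqref{eq:star}, and
for $\nu=5$ it is the third. For $\nu\ge6$ the right side is at least
$(\nu-4)\mu\ge(\nu-2)\mu/2$, and we use the first.

Both \eqref{eq:star} and (iii) are homogeneous and depend only on
$N,m_1,\dots,m_5,y$, so we may divide by $g$ and assume $g=1$. By
\eqref{eq:dprime}, $d'-3\kappa$ is then either $0$ or at least $2$. There are
three cases.

\emph{Case 1: $\mu>3\kappa$, or $\mu=3\kappa<d'$.} Take
$\kappa\le y\le\kappa+\frac12$. We have $2\kappa+1\le\mu$. We also have
$2\kappa+1\le d'$, since $d'\ge\max(3\kappa,2)$. Finally, either
$d'\ge3\kappa+2$, or $d'=3\kappa$ and $2\mu-d'\ge3\kappa+2$. Thus
\eqref{eq:star} holds. The two expressions in (iii) have sum
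\[
d+n-2N=\kappa+n-m_4-m_5\le\kappa-y\le0,
\]
so they are not both positive.

\emph{Case 2: $\mu<3\kappa$.} Here $\kappa\ge1$. Take $j\le2y\le j+1$ with
$j=\max(\mu-\kappa,0)$. Then $j+1\le\mu$ and $j+1\le2\kappa$, so $2y\le\mu$
and $3y\le3\kappa\le d'$. This gives \eqref{eq:star}. Moreover
$2n\le3\mu+\kappa\le N$ and $\rho=d'+2y>0$, so the second expression in (iii)
is never positive.

\emph{Case 3: $\mu=3\kappa=d'$.} By \eqref{eq:dprime} and our normalization,
$N=10$, $m_1=\dots=m_5=3$ and $d=15$. Take $\frac12\le y\le1$, which satisfies
\eqref{eq:star}. For $t=0$ the first expression in (iii) is $y-1\le0$. For
$t\ge1$ the second is at most $(2-2y)-(3+2y)<0$.
\end{proof}

\begin{prop}\label{prop:cut}
Let $D$ satisfy \eqref{eq:chamber}, and let $\gcd(r,\chi_0)=1$. There is a
positive integer $\chi\equiv\pm\chi_0\pmod r$ such that $v=(0,D,\chi)$ has the
following property. If $\Lambda(X)=\Z v$, then there are a semiorthogonal
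decomposition $D^b(X)=\langle\cA,\cB\rangle$ and parabolic classes $a$, $b$
with $v=b-a$, such that
\begin{itemize}
\item[{\rm(1)}] the objects of $\cE(a)$ lie in $\cA$ and those of $\cE(b)$ lie
in $\cB$;
\item[{\rm(2)}] $\cB$ is pulled back from $X_{[5]}$, and $R\Hom(\cB,\sO)=0$;
\item[{\rm(3)}] the general objects of $\cE(a)$ and $\cE(b)$ are simple;
\item[{\rm(4)}] $b$ is primitive and has positive rank on $X$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $d'>0$. Take $n$ as in Proposition \ref{prop:window}, put
$y=2\mu-n$ and $\chi=d-n$, and cut \eqref{eq:coll} just after $\sO$. Use the
classes \eqref{eq:ab}. Then $b$ is primitive because $\gcd(n,g)=1$.

For $a$ we apply Lemma \ref{lem:fund}, using (ii). Since $m_i<n$ for $i>5$,
the exceptional case of that lemma would give $d=2n$, whereas $d-2n=d'+2y>0$.

For $b$ we apply Lemma \ref{lem:five}. The decomposition required there holds
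with
\[
R^0=2(m_1+m_2+m_3)-m_4-m_5-2n,\qquad u^0_i=m_4+m_5-2m_i,
\]
since $R^0-\sum_i|u^0_i|=2y\ge0$. This also verifies $|u_i|\le\rho$, that is,
$0\le z_i\le\rho$. As $\delta=n-N<0$, we need only consider $j=-t\le0$. From
\eqref{eq:euler} we find
\[
\chi(L(-t),b)=d-n-N+t\rho,\qquad\chi(b,L(-t))=2n-N-t\rho ,
\]
and so (iii) shows that the general object is simple.

Now suppose $d'=0$. Then $N=3\mu$ and $m_1=\dots=m_5=\mu$. Choose
$y\equiv\chi_0\pmod r$ with $0<y\le\mu$ and $\gcd(y,\mu)=1$, and put
$n=2\mu-y$ and $\chi=d-n$. This time we cut \eqref{eq:coll} just after
$\sO(f_1)$, and remove the first object from \eqref{eq:seqB}. Adding
$y[\sO(f_1)]$ to both classes in \eqref{eq:ab} gives
\[
a=\bigl(2\mu,\,y;\ (m_i)_{i>5}\bigr),\qquad b=(2y,\,-\mu-y;\ y,y,y,y).
\]
Both satisfy the inequality of Lemma \ref{lem:fund}. The class $b$ is
primitive, so its general object is simple. If the general object for $a$ were
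not simple, then some $m_i$ with $i>5$ would equal $\mu$ and $a$ would be
imprimitive. This contradicts $\gcd(y,\mu)=1$.
\end{proof}

\begin{cor}\label{cor:product}
In the situation of Proposition \ref{prop:cut}, take sufficiently small dense
open substacks of $\cE(a)$ and $\cE(b)$. The triples
$(A,B,\iota:A|_Q\cong B|_Q)$ with $A$, $B$ in these substacks form a nonempty
open substack of the stack of irreducible sheaves of class $v$ disjoint from
$Q$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:general}, $A|_Q$ is a general bundle of its rank and
determinant, and so is $\bar B$. Hence $B|_Q=\psi^{-1}(\bar B)$ is a general
semistable sheaf of its class, placed in degree $0$ or $-1$. The degree is $0$
because $b$ has positive rank. As $b-a\in\Lambda(X)$, the two restrictions
have the same rank and determinant. Both open substacks therefore dominate the
same irreducible stack $\cC$, and triples exist.

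An object of $D^b(X)$ is uniquely the cone of a map $A\to B$ with $A\in\cA$
and $B\in\cB$, and by \eqref{eq:glue} such a map is the same as a map
$A|_Q\to B|_Q$. Both statements hold in families. Our triples thus form an
open substack of the stack of objects disjoint from $Q$.

It remains to see that the cones are irreducible sheaves. The object $B$ is a
sheaf, by Corollary \ref{cor:sheaf} applied to $X_{[5]}$. The object $A$ is an
extension of a sum of sheaves $\sO_{e_i}(-1)$ by a sum of copies of $\sO$ and
$\sO(f_1)$. Its rank $0$ subsheaves therefore have degree $0$ against the nef
class $H$, and Corollary \ref{cor:cone} applies.
\end{proof}

\section{An auxiliary elliptic surface}\label{sec:ell}

We keep the notation of Proposition \ref{prop:cut}. To understand the fiber
product, we need to describe $\cE(b)$ together with its map to $\cC$. On
commutative elliptic surfaces, moduli of sheaves of coprime rank and fiber
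degree were related to Hilbert schemes by Bridgeland \cite{Br} and Yoshioka
\cite{Yo}. We use the same idea, although for us the rank and degree of $B|_Q$
may have any greatest common divisor $\gamma$.

Blow up four very general points of $Q$ on $X_{[5]}$; these have nothing to do
with $e_6,\dots,e_l$. The result is a surface $Y$ with $Q^2=0$ and
$\Lambda(Y)=0$, and pullback identifies $\cE(b)$ with an open substack of the
stack of objects on $Y$. By (R4) there is an equivalence
$\Phi:D^b(Y)\to D^b(Y')$ for which $\phi$ takes the rank and degree of $B|_Q$
to $(0,\gamma)$. After an even shift, we have for general $B$ that
\[
G:=\Phi(B)\qquad\text{satisfies}\qquad G|_Q\cong\sO_Z,
\]
with $Z$ a general divisor in a complete linear system of degree $\gamma$.
Since $\Lambda(Y')=0$, Corollary \ref{cor:sheaf} shows that $G$ is a sheaf.
Its class is $(0,D',\chi')$ with $D'\cdot Q=\gamma$.

\begin{lem}\label{lem:prim}
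The class $D'$ is primitive.
\end{lem}

\begin{proof}
Suppose a prime $p$ divides $D'$. Then $[G]\equiv\chi'[\pt]$ modulo $p$, so by
(R4),
\[
b\equiv\alpha[\pt]+\beta\,(0,Q,0)\pmod{pK_0(Y)}
\]
for some integers $\alpha$, $\beta$. Let $e$ be one of the four new
exceptional classes. Then $c_1(b)\cdot e=0$ and $Q\cdot e=1$, so
$\beta\equiv0$. Next, $\chi(b,\sO)=0$ and $\chi([\pt],\sO)=1$, so
$\alpha\equiv0$. This contradicts the primitivity of $b$.
\end{proof}

Since $\NS(Y')$ is unimodular, we may compose $\Phi$ with a twist and assume
$\chi'=1$.

\begin{lem}\label{lem:section}
For general $B$, we have $R\Hom(\sO,G)\cong k$, and the resulting map
$\sO\to G$ is surjective.
\end{lem}

\begin{proof}
It suffices to find one $G$ in our family with $R\Hom(\sO,G)\cong k$ whose
section generates $G|_Q$. Indeed, these conditions are open, and they make the
cokernel of the section disjoint from $Q$ by Lemma \ref{lem:disj}, hence zero.

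Choose $G$ so that $Z=p_1+\dots+p_\gamma$ is very general in its linear
system. Let $\pi:\tilde Y\to Y'$ be the blowup with exceptional classes $e'_j$
such that $\sO_{e'_j}(-1)|_Q\cong\sO_{p_j}$. By \eqref{eq:glue}, there is a
map of sheaves
\[
\bigoplus_j\sO_{e'_j}(-1)\to\pi^*G
\]
that restricts to an isomorphism on $Q$. Let $\tilde G$ be its cone.

Any class in $K_0(\tilde Y)$ is a class from $Y'$ plus a sum
$\sum_j\lambda_j[\sO_{e'_j}(-1)]$. The $p_j$ are very general subject to their
sum, so for a class in $\Lambda(\tilde Y)$ the $\lambda_j$ must all be equal.
Adding $\lambda_1[\tilde G]$ then gives an element of $\Lambda(Y')=0$. Thus
$\Lambda(\tilde Y)=\Z[\tilde G]$, and in particular the parameter $q$ of
$\tilde Y$ has infinite order. Corollary \ref{cor:cone}, applied with the
pullback of an ample class on $Y'$, shows that $\tilde G$ is an irreducible
sheaf. Its class is $(0,D'-\sum_je'_j,1)$.

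Taking semiorthogonal components, we see that every sheaf in a neighborhood of
$\tilde G$ in its moduli space arises in the same way from a member of our
family. We have $\chi(\sO,\tilde G)=1$ and $\chi(\sO(e'_j),\tilde G)=0$. By
(R3) for $\tilde Y$ and its twists, we may therefore choose $G$ so that
\[
R\Hom(\sO,\tilde G)\cong k,\qquad R\Hom(\sO(e'_j),\tilde G)=0
\quad\text{for all $j$.}
\]
The sheaves $\sO_{e'_j}(-1)$ have no cohomology, so the first condition gives
$R\Hom(\sO,G)\cong k$. Let $\sigma:\sO\to\pi^*G$ be the section, and let
$\epsilon_j:\sO_{e'_j}(-1)\to\sO[1]$ be the extension class of $\sO(e'_j)$.
The second condition implies that $\sigma\epsilon_j$ has nonzero image in
$\Ext^1(\sO_{e'_j}(-1),\tilde G)$. It is therefore nonzero in
\[
\Ext^1(\sO_{e'_j}(-1),\pi^*G)\cong\Ext^1_Q(\sO_{p_j},G|_Q),
\]
and so $\sigma|_Q$ does not vanish at $p_j$.
\end{proof}

\begin{prop}\label{prop:generic}
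In the situation of Proposition \ref{prop:cut}, $\Irr_X(v)$ contains a
nonempty open subset that is a rational variety.
\end{prop}

\begin{proof}
For general $B$, Lemma \ref{lem:section} gives an exact sequence
\[
0\to I\to W\otimes\sO\to G\to0,
\]
where $W=H^0(G)$ is a line and $I$ is a torsion-free sheaf of rank $1$ with
$R\Hom(\sO,I)=0$. This is the decomposition of $G$ relative to
$\langle\sO^\perp,\sO\rangle$. By \eqref{eq:glue}, to give $B$ is thus the
same as to give $I$, $W$, and a map of line bundles $I|_Q\to W\otimes\sO_Q$.
The cokernel of that map is $\phi(B|_Q)$.

Now consider the triples $(A,B,\iota)$ of Corollary \ref{cor:product}. The
isomorphism $\iota$ identifies the above cokernel with $\phi(A|_Q)$. We may
trade the map and this identification for a surjection and an identification
of its kernel:
\[
\sigma:W\otimes\sO_Q\to\phi(A|_Q),\qquad\eta:I|_Q\cong\ker\sigma .
\]
Conversely, data $(A,W,\sigma,I,\eta)$ with $I\in\sO^\perp$ determine an
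object $G$ by \eqref{eq:glue}. It is an open condition for $\Phi^{-1}(G)$ to
lie in our chosen open substack of $\cE(b)$. The stack of triples is therefore
a nonempty open substack of the stack of such data.

Passing to the coarse moduli space removes the overall scalar automorphism,
and so amounts to setting $W=k$. The line bundle $\ker\sigma$ is determined up
to isomorphism by the determinant of $\phi(A|_Q)$, and $I|_Q$ by the class of
$I$. Thus $\eta$ exists for all general $A$, $\sigma$, $I$, and $\Aut(I)=k^*$
acts simply transitively on the choices. We conclude that a nonempty open
subset of $\Irr_X(v)$ is isomorphic to an open subset of
\[
\{I\}\times\{(A,\sigma)\}.
\]
The first factor is a Hilbert scheme, and is rational by (R2). The second is
the total space of the bundle $H^0(\phi(A|_Q))$ over a dense open substack of
$\cE(a)$. This bundle has weight $1$ and rank $\gamma$. Any integer dividing
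$a$ divides the rank and degree of $A|_Q$, and hence divides $\gamma$. The
second factor is thus rational by Corollary \ref{cor:framed}.
\end{proof}

\section{Rationality}\label{sec:rat}

We have so far assumed $\Lambda(X)=\Z v$, which is a genericity condition on
the singularities of the equation. Twisting by a line bundle moves the
singularities by multiples of $q$ without changing the moduli space. When $q$
has infinite order, this lets us move any given surface into general position.

\begin{thm}\label{thm:main}
Let $X$ be a noncommutative rational surface over an algebraically closed
field of characteristic $0$, such that $Q$ is integral and $q$ has infinite
order. Let $v=(0,rD_0,\chi)$ with $D_0$ primitive and $\gcd(r,\chi)=1$. If
$\Irr_X(v)$ is nonempty, then it is a smooth, irreducible, rational variety of
dimension $r^2D_0^2+2$, and it carries a universal family.
\end{thm}

\begin{proof}
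Write $D=rD_0$. Twisting and duality induce isomorphisms between spaces
$\Irr$, so we may replace $\chi$ by any element of $\pm\chi+r\Z$; take
$\chi>0$. A subsheaf with invariants $(0,D_1,\chi_1)$ has the same slope as
$v$ for an ample class $D_a$ only if $(\chi_1D-\chi D_1)\cdot D_a=0$. For a
proper nonzero subsheaf this requires $0<\chi_1<\chi$, and then
$\chi_1D\ne\chi D_1$ by primitivity. There are finitely many possibilities for
$D_1$. So if $D_a$ avoids finitely many hyperplanes, there are no strictly
semistable sheaves of class $v$ on $X$ or on any of its twists. Everything
except rationality now follows from (R1), Corollary \ref{cor:open} and
Proposition \ref{prop:conn}.

If $D^2=-2$, the moduli space is a point, so suppose $D^2\ge0$. Then
$Q^2\le0$ by the Hodge index theorem. The class $D$ is nef, since a formal
$-1$- or $-2$-curve meeting it negatively would give a subsheaf or quotient
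contradicting irreducibility. There is thus a blowdown structure for which $D$
lies in the fundamental chamber \cite[\S\S16.1, 18.5]{R}. We may take that
structure to be odd. As $Q$ is integral, it then ends at a noncommutative
$F_1$, which is the blowup of a plane \cite[\S15.2]{R}. We may therefore
assume \eqref{eq:chamber}, and we take $\chi$ as in Proposition
\ref{prop:cut}.

Consider all $l$-fold blowups of planes with the given $Q$ and $q$. By
\cite[\S11.4, Ch.~13]{R}, they form a family parametrized by the restrictions
to $Q$ of $\sO(H),\sO(e_1),\dots,\sO(e_l)$. The parameter space is a torsor
under $\Hom(\NS(X),\Pic^0(Q))$, and translation by an element $\lambda$
multiplies $\det(w|_Q)$ by $\lambda(c_1(w))$. We have
\[
[\sO(L+L')]-[\sO(L)]-[\sO(L')]+[\sO]=(L\cdot L')[\pt],
\]
so twisting by $L$ translates the parameter by $L'\mapsto q^{-L\cdot L'}$.

Let $P$ be the orbit of $X$ under the connected subgroup
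$D^\perp\otimes\Pic^0(Q)$. Twisting by $L\in D^\perp$ preserves $v$ and the
moduli space $\Irr(v)$. These twists of $X$ are Zariski dense in $P$, because
$q$ generates a dense subgroup of $\Pic^0(Q)$.

Let $X_\xi$ be the geometric generic fiber of the family over $P$. If
$w\in\Lambda(X_\xi)$, then $\det(w|_Q)$ is constant along $P$, so
$c_1(w)\in\Z D_0$. The group $\Lambda(X_\xi)$ meets $\Z[\pt]$ trivially, so it
has rank at most $1$. It contains the primitive class $v$, and thus
$\Lambda(X_\xi)=\Z v$. Proposition \ref{prop:generic} now gives an open
immersion of a nonempty open subset of affine space into $\Irr_{X_\xi}(v)$.

Choose the class $D_a$ above to have positive degree on $Q$, on $e_l$, and on
every simple root. It is then ample on every surface in the family
\cite[Ch.~16]{R}. The $D_a$-stable sheaves disjoint from $Q$ form an open
subspace of the relative moduli space of simple sheaves, which is locally of
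finite presentation over $P$ \cite[\S\S18.1, 18.3]{R}. Our open immersion
therefore spreads out over a variety dominating $P$. It follows that
$\cM^\circ(v)$ has a nonempty rational open subset for every surface in a
dense open subset of $P$, and in particular for some twist of $X$ by
$L\in D^\perp$. For that twist, $\cM^\circ(v)$ is irreducible by Proposition
\ref{prop:conn}, and it contains $\Irr_X(v)$ as a nonempty open subset. Thus
$\Irr_X(v)$ is rational.
\end{proof}

\begin{rem}
Restricting the universal family to the generic point gives a difference
equation over a purely transcendental extension of $k$. By the discussion of
Lax pairs in \cite[\S18.3]{R}, the isomonodromy transformations then act by
birational maps of affine space, with a Lax pair that is rational in the
coordinates (up to the usual scalar gauge freedom).
\end{rem}

\begin{eg}
Let $D_0=4H-2e_1-e_2-\dots-e_{11}$, the class of the $4$-dimensional elliptic
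Garnier system, and take $r=5$ and $\chi\equiv2\pmod5$. This case is not
covered by the rationality results of \cite{R}. Here $\mu=g=5$, $\kappa=0$ and
$d=30$, and Case 1 of Proposition \ref{prop:window} gives $y=2$ and $n=8$. The
object $A$ is a configuration of six $5$-dimensional subspaces of $k^8$, with
$27$ moduli. The object $B$ has class $(14,-12;2,7,7,7,7)$, with $25$ moduli.
We have $\gamma=2$. The $52$-dimensional moduli space is thus birational to
the product of a Hilbert scheme of $12$ points and a $\P^1$-bundle over the
space of configurations.
\end{eg}

\section{Open problems}\label{sec:open}

One would like to have Theorem \ref{thm:main} for every noncommutative
rational surface, and our argument falls short of this in two respects.

The first is that $Q$ must be integral. This is used in Proposition
\ref{prop:sort}, where a single slope decides whether two objects have a
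$\Hom$ or an $\Ext^1$ between them, and again in Section \ref{sec:ell}. In
characteristic $0$, rationality specializes in smooth proper families
\cite{KT}. To use this, one would need a compactification of $\cM^\circ(v)$
that stays smooth as $Q$ degenerates. When $Q^2<0$, the functor $\theta$ need
not preserve the stability of sheaves meeting $Q$, and we have not been able
to control the boundary.

The second is that $q$ must have infinite order. For torsion $q$, and in
particular for commutative surfaces, $\Lambda(X)$ always contains a multiple
of $[\pt]$, and the twists of a surface are not dense in its family.

One may also ask what happens when $\gcd(r,\chi)>1$. We can then no longer
make $b$ primitive, and Lemma \ref{lem:prim} fails. In the theorems of King
and Schofield, the imprimitive case leads to the rationality problem for
matrices up to simultaneous conjugation, so a simple answer should probably
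not be expected here either.

Finally, our proof does not give useful formulas. Writing down an actual Lax
pair, even in the example above, would require making both the equivalence
$\Phi$ and Schofield's normal form explicit.

\end{document}
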